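\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cost}{\mbox{\tt Cost}}
\newcommand{\PP}{{\tt Secluded Path}}
\newcommand{\PS}{{\tt Secluded Steiner Tree}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\head}[1]{\par\vskip .2cm\noindent\textbf{#1}\ }

\title{A Short Proof for Secluded Paths in Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exposure of a path is the number of nodes that lie on it or next to it. Chechik, Johnson, Parter and Peleg proved that an $s$--$t$ path of minimum exposure can be found in polynomial time in unweighted undirected graphs of bounded degree $\Delta$. We give a short, self-contained proof. The algorithm grows walks from $s$ one edge at a time, and among walks that agree in their last $\Delta$ nodes it keeps one of least exposure. The analysis consists of one shortcut argument and one inequality, with no auxiliary graph and no surrogate cost. The same two steps solve the Steiner tree version with $k$ terminals in time $\Delta^{O(k^2\Delta)}n^5$. In the original algorithm for that version, the exponent of $n$ grows with $k$.
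\end{abstract}

\section{Introduction}

\head{The problem.}
Suppose that a message routed along a path is overheard by all nodes on the path and by all their neighbors. The \PP\ problem asks for an $s$--$t$ path that is overheard by as few nodes as possible. The \PS\ problem asks for a tree with the same objective that connects $k$ given terminals. The objective is not additive, since a node that overhears the message several times is counted only once.

Both problems were introduced by Chechik, Johnson, Parter and Peleg~\cite{CJPP}. Their central algorithmic theorem (Theorem~3.4 in the arXiv version) states that \PP\ is polynomial on unweighted undirected graphs of bounded degree, although node weights or directions make it NP-hard already for degree~4. This paper gives a simpler proof of that theorem.

\head{Related Work.}
The proof in~\cite{CJPP} starts from a locality property: nodes that are far apart on an optimal path have no common neighbor. It then runs a dynamic program, indexed by the length and the last few nodes of a path, whose entries are upper estimates of the exposure. Most of the effort goes into showing that certain entries are exact. This takes two further notions of optimality and a chain of exchange lemmas relating them.

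The simplest later treatment known to us is that of Johnson, Liu and Rabanca~\cite{JLR}. Their $h$-Memory algorithm computes a shortest path in an auxiliary graph of de Bruijn type, where a step is charged for the neighbors not seen in the preceding $h$ steps. They obtain an approximation ratio for every $h$, exactness for $h=\Delta$, and time $O(n\log n)$ for fixed $\Delta$. (We describe this work from recollection, as its full text was not available to us.)

Fomin et al.~\cite{FGKK} study both problems under other parameters, including the exposure itself and the treewidth. Variants that also restrict the length of the path are considered in~\cite{LF,HT}.

\head{Contributions.}
Section~\ref{sec:path} proves the theorem from first principles, including the $O(n^{\Delta+3})$ time bound of~\cite{CJPP}, and can be read alone. Both algorithms above minimize a surrogate for the exposure. For that approach one has to define the surrogate, prove that it never underestimates, and prove that it is exact on some optimum. We store actual walks and compare their \emph{actual} exposures. Whatever we return is then a solution with a known cost, and it only remains to check that the stored walks never fall behind one fixed optimal path. This is a single inequality.

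The locality property, its proof by shortcutting, and the grouping of walks by their last nodes are due to~\cite{CJPP}. We reprove the property in full. Keeping one survivor per state, scored on its whole history, is an idea familiar from Viterbi decoding and per-survivor processing~\cite{V,RPT}. What we contribute is the resulting analysis. The saving is large compared with~\cite{CJPP}. Compared with the shortest-path approach it is smaller, namely the auxiliary graph, the surrogate and the underestimation argument, and we do not match the running time of~\cite{JLR}.

Working with actual exposures also makes trees easy to handle. For fixed $k$, the \PS\ algorithm of~\cite{CJPP} enumerates $n^{\Theta(k)}$ skeletons. In Section~\ref{sec:tree} we instead merge partial solutions, in the manner of Dreyfus and Wagner~\cite{DW}. This shows that the problem is fixed-parameter tractable in $k+\Delta$, a statement we have not found in the literature.

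\head{Preliminaries.}
The input graph $G$ has $n$ nodes. Except in Lemma~\ref{lem:hard}, it is simple, connected, undirected and unweighted, and its maximum degree is $\Delta\ge 2$ (smaller degrees are trivial). Write $N[v]$ for the set consisting of $v$ and its neighbors. For a node set $X$, let
\[
N[X]=\bigcup_{v\in X}N[v],\qquad \Cost(X)=|N[X]|.
\]
Walks and trees are identified with their node sets in this notation. The cost is monotone under inclusion. Hence erasing the cycles of a walk, or taking a spanning tree of a connected set, does not increase it. We write $W\circ v$ for the walk $W$ extended by the node $v$. The \emph{tail} of a walk is the sequence of its last $\Delta$ nodes, or the entire walk if it has fewer.

\section{Bounded-Degree Graphs}

To have the whole dichotomy in one place, we first record its negative side. The reduction is that of~\cite{CJPP} with minor changes, and it is not used later. With weights, the cost is the total weight of $N[P]$. With directions, $N[v]$ consists of $v$ and its out-neighbors.

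\begin{lemma}[\cite{CJPP}]\label{lem:hard}
For maximum degree $4$, both the directed and the node-weighted versions of \PP\ are NP-hard.
\end{lemma}

\begin{proof}
Minimum vertex cover is NP-hard on graphs $H$ of maximum degree~3~\cite{GJS}. Let $H$ have edges $e_1,\dots,e_m$. Take the nodes of $H$ and new nodes $s=x_0,x_1,\dots,x_m=t$. For each $i$ and each endpoint $u$ of $e_i$, add a node $y_{i,u}$ with arcs $x_{i-1}\to y_{i,u}$, $y_{i,u}\to x_i$ and $y_{i,u}\to u$. An $s$--$t$ path selects one endpoint of every edge. It exposes all $3m+1$ new nodes and exactly the selected nodes of $H$. So the optimum is $3m+1$ plus the minimum size of a vertex cover.

For the weighted version, forget the directions, give these nodes weight~1, and attach to each node of $H$ a leaf of weight $3m+|V(H)|+2$. An optimal path avoids the nodes of $H$, so the optimum is unchanged. All degrees are at most~4 in both versions.
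\end{proof}

\subsection{Paths in the unweighted undirected case}\label{sec:path}

\begin{theorem}\label{thm:path}
On unweighted undirected graphs, \PP\ can be solved in time $O(\Delta^{\Delta}n^3)$. In particular, it is polynomial when the degree is bounded.
\end{theorem}

Fix an $s$--$t$ path $P=[v_0,\dots,v_m]$ of minimum cost and, subject to this, with the fewest nodes. It has no chord, since a chord would let us skip nodes without increasing the cost.

\begin{lemma}\label{lem:local}
If $j-i>\Delta$, then $N[v_i]\cap N[v_j]=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $w$ lies in both sets. As $P$ has no chord, $w\ne v_i,v_j$. Delete $v_{i+1},\dots,v_{j-1}$ from $P$. The $j-i-3\ge\Delta-2$ nodes $v_{i+2},\dots,v_{j-2}$ have no neighbor in what remains, so the cost drops by at least $\Delta-2$. Now add $w$. Three of the at most $\Delta+1$ nodes of $N[w]$, namely $w,v_i,v_j$, are already exposed, so the cost rises by at most $\Delta-2$. The resulting set contains an $s$--$t$ path with fewer nodes than $P$ and no greater cost, a contradiction.
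\end{proof}

\head{The algorithm.}
Let $F_0$ contain only the one-node walk $[s]$. For $i=1,\dots,n-1$, extend the walks of $F_{i-1}$ by one edge in all possible ways, and form $F_i$ by keeping one cheapest extension for each tail that occurs. Among all kept walks that end at $t$, return a cheapest one, with its cycles erased.

\head{Analysis.}
Let $P_i=[v_0,\dots,v_i]$. We show by induction on $i\le m$ that
\begin{quote}
\emph{$F_i$ contains a walk that has the same tail as $P_i$ and costs no more than $P_i$.}
\end{quote}
This is clear for $i=0$. Let $W\in F_{i-1}$ be such a walk for $P_{i-1}$. By Lemma~\ref{lem:local}, a node of $N[v_i]$ that is exposed by $P_{i-1}$ is exposed by the tail of $P_{i-1}$, and hence by $W$. Therefore
\[
\Cost(W\circ v_i)=\Cost(W)+\bigl|N[v_i]\setminus N[W]\bigr|
\le \Cost(P_{i-1})+\bigl|N[v_i]\setminus N[P_{i-1}]\bigr|=\Cost(P_i).
\]
The extension $W\circ v_i$ has the same tail as $P_i$, and the walk kept for this tail is at least as cheap. This completes the induction. For $i=m$ we get a kept $s$--$t$ walk of cost at most $\Cost(P)$, so the output is optimal.

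In each round there are at most $n\Delta^{\Delta-1}$ tails, and thus at most $n\Delta^\Delta$ extensions. If every walk is stored with the characteristic vector of its exposed nodes, an extension is processed in $O(n)$ time. There are fewer than $n$ rounds, which proves Theorem~\ref{thm:path}.\qed

\medskip
Since $\Delta\le n$, we recover the bound stated in~\cite{CJPP}.

\begin{corollary}
On unweighted undirected graphs, \PP\ is solvable in time $O(n^{\Delta+3})$.
\end{corollary}

\subsection{Steiner trees with few terminals}\label{sec:tree}

Let $\cS$ be a set of $k\ge2$ terminals.

\begin{theorem}\label{thm:tree}
On unweighted undirected graphs, \PS\ can be solved in time $\Delta^{O(k^2\Delta)}n^5$.
\end{theorem}

Fix a tree $T$ in $G$ containing $\cS$, of minimum cost and, subject to this, with the fewest nodes. All its leaves are terminals. Put $r=(k-1)\Delta$.

\begin{lemma}\label{lem:treelocal}
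If $x,y\in T$ and $\dist_T(x,y)>r$, then $N[x]\cap N[y]=\emptyset$.
\end{lemma}

\begin{proof}
Call a node \emph{plain} if it is a non-terminal of degree~2 in $T$. Extend the $x$--$y$ path of $T$ to a path between two leaves. Each non-plain interior node of the $x$--$y$ path accounts for its own further terminal: either the node itself, or a leaf in a branch that leaves the extended path there. So at most $k-2$ of the at least $r$ interior nodes are non-plain. The plain ones number more than $(k-1)(\Delta-1)$ and form at most $k-1$ runs. Hence the path contains $\Delta$ consecutive plain interior nodes $u_1,\dots,u_\Delta$, listed from $x$ towards $y$.

Deleting them from $T$ leaves two trees $A\ni x$ and $B\ni y$, which together contain $\cS$. None of $u_2,\dots,u_{\Delta-1}$ has a neighbor in $A$, since otherwise $V(T)\setminus\{u_1\}$ would be connected in $G$, contrary to the choice of $T$. By symmetry, none has a neighbor in $B$. Thus $\Cost(A\cup B)\le\Cost(T)-(\Delta-2)$.

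Suppose that $w\in N[x]\cap N[y]$. Adding $w$ to $A\cup B$ raises the cost by at most $\Delta-2$: either $w\in\{x,y\}$, or $w,x,y$ are three nodes of $N[w]$ that are already exposed. So $A\cup B\cup\{w\}$ is a connected set containing $\cS$, with fewer nodes than $T$ and no greater cost, a contradiction.
\end{proof}

\head{The algorithm.}
A \emph{key} is the union of a subset of $\cS$ and a connected set of at most $k^2\Delta$ nodes. We maintain a pool of connected node sets, initially the singletons, and perform $n-1$ rounds. In a round, the \emph{candidates} are all connected unions of two pool members. For each key contained in some candidate, choose one cheapest candidate containing it. The chosen sets and the singletons form the next pool. At the end, return a spanning tree of a cheapest pool member containing $\cS$.

\head{Analysis.}
For a subtree $U$ of $T$ and a node $u\in U$, let
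\[
\key(U,u)=(\cS\cap U)\cup\{x\in U : \dist_T(u,x)\le r\}.
\]
The second set is connected. Since $T$ has at most $k$ leaves, it has at most $k$ nodes at each positive distance from $u$. So the second set has at most $1+kr\le k^2\Delta$ nodes, and $\key(U,u)$ is indeed a key. We show by induction on $i\ge0$ that
\begin{quote}
\emph{after $i$ rounds, for every subtree $U$ of $T$ with at most $i+1$ nodes and every $u\in U$, some pool member contains $\key(U,u)$ and costs no more than $U$.}
\end{quote}
If $U$ is a single node, its singleton will do. Otherwise, delete an edge $uu'$ of $U$, obtaining subtrees $U_1\ni u$ and $U_2\ni u'$. By induction, the previous pool has members $C_1\supseteq\key(U_1,u)$ and $C_2\supseteq\key(U_2,u')$ with $\Cost(C_1)\le\Cost(U_1)$ and $\Cost(C_2)\le\Cost(U_2)$. Their union is connected through the edge $uu'$, and it contains $\key(U,u)$.

If $x\in U_1$ and $y\in U_2$ expose a common node, then $\dist_T(x,y)\le r$ by Lemma~\ref{lem:treelocal}. The $x$--$y$ path of $T$ passes through $u$ and $u'$, so $x\in C_1$ and $y\in C_2$. Hence $N[U_1]\cap N[U_2]\subseteq N[C_1]\cap N[C_2]$, and
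\begin{align*}
\Cost(C_1\cup C_2)&=\Cost(C_1)+\Cost(C_2)-\bigl|N[C_1]\cap N[C_2]\bigr|\\
&\le\Cost(U_1)+\Cost(U_2)-\bigl|N[U_1]\cap N[U_2]\bigr|=\Cost(U).
\end{align*}
The candidate chosen for $\key(U,u)$ is at least as cheap. This completes the induction, and the case $U=T$, $i=n-1$ shows that the output is optimal.

A connected set of at most $k^2\Delta$ nodes is the node set of a walk with fewer than $2k^2\Delta$ edges (traverse a spanning tree). The keys can therefore be enumerated, and there are at most $p=2^k\Delta^{2k^2\Delta}n$ of them. A round has $O(p^2)$ candidates, each of which is evaluated and tested against all keys in time $O(pn\Delta)$. The total time is $O(p^3n^2\Delta)=\Delta^{O(k^2\Delta)}n^5$, which proves Theorem~\ref{thm:tree}.\qed

\end{document}
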